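\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand\des{\operatorname{des}}
\newcommand\pat{\operatorname{pat}}
\newcommand\supp{\operatorname{supp}}
\newcommand\pos{\operatorname{pos}}
\renewcommand\neg{\operatorname{neg}}
\newcommand\Nar{\operatorname{Nar}}
\newcommand\NC{\operatorname{NC}}
\newcommand\Mov{\operatorname{Mov}}
\newcommand\Inv{\operatorname{Inv}}
\newcommand\EE{\mathcal{E}}
\newcommand\BB{\mathcal{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}{Definition}

\title{The $q$-Eulerian numbers of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The enumeration of permutation tableaux leads to a $q$-analog of the Eulerian numbers, due to
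Williams, which is symmetric and reduces to the Narayana numbers at $q=0$. Corteel,
Josuat-Verg\`es and Kim found a type $B$ version. We extend these two families to all finite
Coxeter groups.

To do so we define the number of patterns 31-2 of an element of a Coxeter group, using its
factorization along a chain of parabolic subgroups. Its joint distribution with descents is
always symmetric. When each step of the chain is minuscule, this distribution is
$\gamma$-positive, with coefficients counting elements without double descents, and its value at
$q=0$ is the Narayana polynomial of the group. The last fact comes from a partition of the lattice
of noncrossing partitions into intervals indexed by the orbit of a minuscule weight. These proofs
are case-free.

The groups $F_4$, $E_8$ and $H_4$ have no minuscule chain. For them the same properties hold after
an explicit correction of the statistic on $1$, $14$ and $15$ cosets respectively.
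\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

We begin with the main definition. Let $(W,S)$ be a finite Coxeter system of rank $n$. For
$K\subseteq S$, let $W_K$ be the subgroup generated by $K$. For $w\in W$, let $\des(w)$ be the
number of $s\in S$ with $\ell(ws)<\ell(w)$, and let $\supp(w)$ be the set of generators occurring
in a reduced word of $w$.

Choose an ordering $s_1,\dots,s_n$ of $S$ and put $J_k=\{s_{k+1},\dots,s_n\}$. Let $X_k$ be the set
of $x\in W_{J_{k-1}}$ having minimal length in the coset $W_{J_k}x$. Every $w\in W$ can be written
uniquely as
\begin{equation}\label{factor}
 w=x_n\cdots x_2x_1,\qquad x_k\in X_k .
\end{equation}
Define subsets $L_k\subseteq J_k$ by $L_0=S$ and $L_k=J_k\cap x_kL_{k-1}x_k^{-1}$, and let
\begin{equation}\label{defpat}
 \pat(w)=\sum_{k=1}^n\big|\supp(x_k)\setminus L_{k-1}\big| .
\end{equation}
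For example, take the symmetric group $S_4$ with $s_i=(i,i+1)$, and $w=3142$. Then $x_1=s_1$,
$x_2=s_2s_3$, $x_3=e$ and $L_1=\{s_3\}$, so that $\pat(w)=1$. We will see that for permutations,
$\pat$ is the number of occurrences of the pattern 31-2.

In her enumeration of the cells of totally nonnegative Grassmannians, Williams \cite{W} introduced
$q$-Eulerian numbers $E_{n,k}(q)$. They count permutation tableaux, and also permutations by
descents and patterns 31-2 \cite{C}. Starting from the type $B$ tableaux of Lam and Williams
\cite{LW}, Corteel, Josuat-Verg\`es and Kim \cite{CJK} defined a type $B$ analog $E^B_{n,k}(q)$.
The following facts are known.
\begin{itemize}
\item At $q=1$ the two families give the Eulerian numbers of types $A$ and $B$, and at $q=0$ they
give the Narayana numbers of these types \cite{W,CJK}.
\item They are symmetric: $E_{n,k}(q)=E_{n,n+1-k}(q)$ and $E^B_{n,k}(q)=E^B_{n,n-k}(q)$
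\cite{W,CJK}.
\item In type $A$, Br\"and\'en \cite{Br} refined the symmetry to $\gamma$-positivity, using a
variant of the action of Foata and Strehl \cite{FS}.
\end{itemize}
Here a polynomial is \emph{$\gamma$-positive of degree $n$} if it equals
$\sum_j\gamma_j\,y^j(1+y)^{n-2j}$ with all $\gamma_j\in\mathbb N[q]$. Liao and Zhu \cite{LZ} have
recently lifted the crossing statistic of \cite{CJK} to symmetric functions.

Both ends of this interpolation make sense for every $W$. The Eulerian polynomial is
$\sum_w y^{\des(w)}$, and the Narayana polynomial $\Nar_W(y)$ is the rank generating function of
the noncrossing partitions of $W$ (see \cite{A}). But the proofs in \cite{W,CJK,Br} work with
tableaux, words and paths, and to our knowledge no such $q$-analog had been found in type $D$ or
in the exceptional types. Our main result is the following.

\begin{thm}\label{main}
For every finite Coxeter group $W$ of rank $n$ there is an explicit statistic $\pat^*$ such that
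\[
 \EE_W(y,q)=\sum_{w\in W}y^{\des(w)}q^{\pat^*(w)}
\]
has the following properties.
\begin{enumerate}
\item $\EE_W(y,1)$ is the Eulerian polynomial of $W$, and $\EE_W(y,0)=\Nar_W(y)$.
\item $\EE_W(y,q)$ is $\gamma$-positive of degree $n$. In particular
$\EE_W(y,q)=y^n\EE_W(1/y,q)$, and the coefficient of each power of $q$ is unimodal.
\item $\EE_{S_n}(y,q)=\sum_kE_{n,k}(q)y^{k-1}$ and $\EE_{B_n}(y,q)=\sum_kE^B_{n,k}(q)y^k$.
\end{enumerate}
If $W$ has no factor $F_4$, $E_8$ or $H_4$, then $\pat^*=\pat$ for a suitable ordering of $S$.
\end{thm}

For example, we get
\begin{align*}
 \EE_{I_2(m)}(y,q)&=(1+y)^2+(m-2)(1+q)\,y,\\
 \EE_{D_4}(y,q)&=(1+y)^4+(8+15q+11q^2+4q^3+2q^4)\,y(1+y)^2+(1+q)^2(2+q+q^2)\,y^2 .
\end{align*}

Theorem~\ref{main} is assembled from several statements. Section~\ref{sec:stat} identifies $\pat$
in the classical types, which gives part (3) and a simple description in type $D$. In
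Section~\ref{sec:sym} we show that symmetry needs no assumption at all.

\begin{thm}\label{sym}
For every $W$ and every ordering of $S$, the pairs of statistics $(\des,\pat)$ and $(n-\des,\pat)$
have the same distribution.
\end{thm}

The other properties depend on the ordering. We call it \emph{minuscule} if each $s_k$ is a
minuscule node of $J_{k-1}$, in a sense explained in Section~\ref{sec:gamma} that also covers
noncrystallographic groups. Such orderings exist in types $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $H_3$
and $I_2(m)$. In the same section we define double descents in any Coxeter group and prove:

\begin{thm}\label{gamma}
For a minuscule ordering,
\[
 \sum_{w\in W}y^{\des(w)}q^{\pat(w)}=\sum_{w}q^{\pat(w)}\,y^{\des(w)}(1+y)^{n-2\des(w)},
\]
where the second sum is over the elements without double descents.
\end{thm}

At $q=1$, the $\gamma$-positivity of the Eulerian polynomial was established by Stembridge
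\cite{St2} one type at a time, with computations in the exceptional types. Theorem~\ref{gamma}
gives one combinatorial interpretation for all the types listed above. By the next theorem, proved
in Section~\ref{sec:nar}, it gives one for the Narayana polynomial as well.

\begin{thm}\label{nar}
We have $\sum_{\pat(w)=0}y^{\des(w)}=\Nar_W(y)$ if and only if the ordering is minuscule.
\end{thm}

Reading's sortable elements \cite{R} are another generalization of pattern-avoiding permutations
with this distribution. We do not use them. Our proof rests on the following decomposition, in
which $\NC(W,c)$ is the lattice of noncrossing partitions, $\pos(\lambda)$ is the number of simple
roots on which $\lambda$ is positive, and $Z(\lambda)$ is the set of simple reflections fixing
$\lambda$.

\begin{thm}\label{nc}
Let $\omega$ be a minuscule fundamental weight and $c$ a product of the elements of $S$ in any
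order. The map $w\mapsto w\omega$ sends $\NC(W,c)$ onto the orbit $W\omega$. Its fibers can be
indexed by $\lambda\in W\omega$ so that the fiber indexed by $\lambda$ is an interval, isomorphic
to $\NC(W_{Z(\lambda)})$, whose bottom element has rank $\pos(\lambda)$. Hence
\begin{equation}\label{narrec}
 \Nar_W(y)=\sum_{\lambda\in W\omega}y^{\pos(\lambda)}\Nar_{W_{Z(\lambda)}}(y).
\end{equation}
\end{thm}

For the first weight of type $A$ this is the usual quadratic recurrence, and the decomposition is
the one used by Simion and Ullman \cite{SU}.

Two limitations should be stated. First, Theorem~\ref{nar} shows that $\pat$ must be modified for
$F_4$, $E_8$ and $H_4$. The modification, given in Section~\ref{sec:exc}, is specific to these
groups, and its verification uses a list of their roots. Second, the value $(1+y)^n$ taken at
$q=-1$ in types $A$ and $B$ does not persist, as $\EE_{D_4}$ shows. Section~\ref{sec:open} collects
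some questions.

\section{The pattern statistic}\label{sec:stat}

\subsection{Cosets and weights}

We refer to \cite{GP,H} for standard facts on Coxeter groups. The Coxeter diagram is a forest with
node set $S$. Let $W$ act on a Euclidean space $V$ with a basis of simple roots $\alpha_s$,
normalized by $(\alpha_s,\alpha_s)=2$. Let $\Phi=\Phi^+\cup\Phi^-$ be the root system, $\Phi_K$
that of $W_K$, and $(\omega_s)$ the basis dual to $(\alpha_s)$. The \emph{coordinates} of
$\lambda\in V$ are the numbers $\lambda_s=(\lambda,\alpha_s)$. If $m_{st}$ is the order of $st$,
then
\begin{equation}\label{game}
 (s\lambda)_s=-\lambda_s,\qquad (s\lambda)_t=\lambda_t+2\cos(\pi/m_{st})\,\lambda_s\quad(t\neq s).
\end{equation}
Let $\pos_K(\lambda)$ and $\neg_K(\lambda)$ be the numbers of $s\in K$ with $\lambda_s>0$ and with
$\lambda_s<0$. We drop the index when $K=S$. Thus $Z(\lambda)=\{s:\lambda_s=0\}$. We call a vector
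\emph{dominant} if its coordinates are nonnegative.

\begin{lem}\label{deodhar}
Let $J\subseteq K\subseteq S$, let $x\in W_K$ be minimal in $W_Jx$, and let $\lambda=x^{-1}\omega$,
where $\omega=\sum_{s\in K\setminus J}\omega_s$. Let $u\in K$. If $\lambda_u\neq0$, then
$x\alpha_u$ is not in $\Phi_J$ and has the sign of $\lambda_u$. If $\lambda_u=0$, then
$x\alpha_u=\alpha_t$ for some $t\in J$.
\end{lem}

\begin{proof}
This is a form of Deodhar's lemma. Since $\lambda_u=(\omega,x\alpha_u)$, the first claim is clear,
and $\lambda_u=0$ implies $x\alpha_u\in\Phi_J$. By minimality, $x^{-1}$ maps $\Phi_J^+$ into
$\Phi^+$. So in that case $x\alpha_u=\sum_{t\in J}a_t\alpha_t$ with $a_t\geq0$, and
$\alpha_u=\sum_t a_t\,x^{-1}\alpha_t$ is a nonnegative combination of distinct positive roots. As
$\alpha_u$ is simple, only one $a_t$ is nonzero.
\end{proof}

For $x\in X_k$ and $L\subseteq J_{k-1}$, put
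\[
 \lambda(x)=x^{-1}\omega_{s_k},\qquad L^x=J_k\cap xLx^{-1}.
\]
The map $x\mapsto\lambda(x)$ is a bijection from $X_k$ to $W_{J_{k-1}}\omega_{s_k}$. By
Lemma~\ref{deodhar}, conjugation by $x$ is an isomorphism of diagrams from $L\cap Z(\lambda(x))$ to
$L^x$. In particular
\begin{equation}\label{size}
 |L|=|L^x|+\pos_L(\lambda(x))+\neg_L(\lambda(x)).
\end{equation}

\begin{lem}\label{dessum}
With the notation of \eqref{factor}, we have $L_k=J_k\cap(x_k\cdots x_1)S(x_k\cdots x_1)^{-1}$ and
\[
 \des(w)=\sum_{k=1}^n\neg_{L_{k-1}}(\lambda(x_k)).
\]
\end{lem}

\begin{proof}
Apply $x_1,x_2,\dots$ successively to a simple root $\alpha_s$. By Lemma~\ref{deodhar}, its image
remains a simple root, indexed by an element of $L_k$, until the first $k$ for which it lies outside
$\Phi_{J_k}$. The later factors belong to $W_{J_k}$, which preserves both $\Phi^+\setminus\Phi_{J_k}$
and $\Phi^-\setminus\Phi_{J_k}$. So the sign of $w\alpha_s$ is decided at step $k$, where it is the
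sign of the corresponding coordinate of $\lambda(x_k)$. Finally, $s$ is a descent exactly when
$w\alpha_s$ is negative.
\end{proof}

Define polynomials $P_k(L)$ in $y$ and $q$, for $L\subseteq J_{k-1}$, by $P_{n+1}(\emptyset)=1$ and
\begin{equation}\label{transfer}
 P_k(L)=\sum_{x\in X_k}y^{\neg_L(\lambda(x))}\,q^{|\supp(x)\setminus L|}\,P_{k+1}(L^x).
\end{equation}
By Lemma~\ref{dessum}, we have $P_1(S)=\sum_{w\in W}y^{\des(w)}q^{\pat(w)}$. This recurrence plays
the role of the Matrix Ansatz of \cite{CJK}, with subsets of $S$ in place of heights of paths.

\subsection{The classical types}

Let $\tau_j=(j,j+1)$, with simple root $e_{j+1}-e_j$. The \emph{standard ordering} of the
generators of $S_n$ is $\tau_1,\dots,\tau_{n-1}$. For $B_n$ and $D_n$, viewed as groups of signed
permutations, it is this sequence preceded by the reflection in $e_1$ and in $e_1+e_2$
respectively. Put $w_{-i}=-w_i$ and define a word
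\[
 \widehat w=\begin{cases}
 w_1\cdots w_n&\text{in }S_n,\\
 w_{-n}\cdots w_{-1}\,w_1\cdots w_n&\text{in }B_n,\\
 w_{-n}\cdots w_{-2}\,|w_1|\,w_2\cdots w_n&\text{in }D_n.
 \end{cases}
\]

\begin{prop}\label{classical}
For the standard ordering, $\pat(w)$ is the number of pairs formed by two adjacent letters $a,b$ of
$\widehat w$ and a positive letter $j$ to their right, such that $a>j>b$.
\end{prop}

\begin{proof}
Each of $1,\dots,n$ occurs once in $\widehat w$. In all three types, for positive letters $i$ and
$j$, the root $w^{-1}(e_j-e_i)$ is positive if and only if $j$ is to the right of $i$, and it is
simple if and only if $j$ immediately follows $i$.

In types $B$ and $D$ the factor $x_1$ contributes nothing to \eqref{defpat}, since $L_0=S$. Now let
$s_k=\tau_j$ and $u=x_{k-1}\cdots x_1$. This is the minimal element of $W_{J_{k-1}}w$, so
$\widehat u$ has the letters $j,\dots,n$ in the same set of positions as $\widehat w$, but in
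increasing order. By Lemma~\ref{dessum}, for $i\geq j$ we have $\tau_i\in L_{k-1}$ exactly when $i$
and $i+1$ are adjacent in $\widehat u$.

Suppose that $j$ is the $r$th letter of $\widehat w$ among those that are at least $j$. Then
$x_k=\tau_j\tau_{j+1}\cdots\tau_{j+r-2}$. So $|\supp(x_k)\setminus L_{k-1}|$ counts the letters
$a>j$ to the left of $j$ whose successor in $\widehat w$ is less than $j$. Summing over $j$ gives
the result.
\end{proof}

In type $A$ this statistic is 31-2, and it is known that
$\sum_kE_{n,k}(q)y^{k-1}=\sum_wy^{n-1-\des(w)}q^{\pat(w)}$ \cite{C}. In type $B$ it is the statistic
$\text{31-2}^+$ of \cite{CJK}. By \cite[Theorem~1.9]{CJK}, $E^B_{n,k}(q)$ is its generating function
on the signed permutations with $2k-1$ or $2k$ flag descents, which are those with $\des(w)=k$.
Together with the symmetry, this proves part (3) of Theorem~\ref{main}.

\section{Symmetry}\label{sec:sym}

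The key is the following lemma. Its proof is the visibility argument for $h$-vectors, and the
polynomials $m_{M'}$ are close relatives of Stanley's local $h$-polynomials \cite{Sta}.

\begin{lem}\label{recip}
Let $M'\subseteq M\subseteq S$. Let $m_{M'}(y)=\sum_vy^{\des(v)}$, the sum being over the $v\in W$
that are minimal in $W_Mv$ and satisfy $M\cap vSv^{-1}=M'$. Then
$m_{M'}(y)=y^{n-|M'|}m_{M'}(1/y)$.
\end{lem}

\begin{proof}
Let $\omega=\sum_{s\notin M}\omega_s$. For $v$ minimal in $W_Mv$, write $M(v)=M\cap vSv^{-1}$,
$\pos(v)=\pos(v^{-1}\omega)$ and $\neg(v)=\neg(v^{-1}\omega)$. By Lemma~\ref{deodhar}, we have
$\des(v)=\neg(v)$ and $\pos(v)+\neg(v)=n-|M(v)|$. So we must show that $\pos$ and $\neg$ are
equidistributed on $\{v:M(v)=M'\}$. By inclusion-exclusion it is enough to show this on
$\{v:M(v)\supseteq N\}$, for each $N\subseteq M$.

Let $X$ be the subspace fixed by $W_N$, and consider the convex cone
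\[
 C=\{p\in X:\ p_t\geq0\text{ for all }t\in M\}.
\]
It is triangulated by faces of the Coxeter arrangement. Let $D$ be the dominant chamber. We claim
that the maximal faces in $C$ are the cones $\sigma_v=vD\cap X$, where $v$ is minimal and
$M(v)\supseteq N$, each occurring once.

Such a $\sigma_v$ lies in $C$. It spans $X$, because the roots $\alpha_t$ with $t\in N$ are among
the inner normals $v\alpha_u$ of $vD$. Conversely, let $\sigma$ be a maximal face in $C$. The
chambers containing $\sigma$ are permuted simply transitively by $W_N$. Exactly one of them, say
$vD$, is on the positive side of $\alpha_t$ for all $t\in N$, and these roots are inner normals of
it. For $t\in M\setminus N$, the root $\alpha_t$ is positive on the relative interior of $\sigma$,
hence on the interior of $vD$. So $v$ is minimal in $W_Mv$, and the claim follows.

Inside $X$, the simplicial cone $\sigma_v$ is defined by the $n-|N|$ inequalities
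$(p,v\alpha_u)\geq0$ with $v\alpha_u\notin\Phi_N$. Take a generic point $p$ in the relative interior
of $C$, and let $a_p(v)$ be the number of these inequalities that $p$ satisfies. If $p'$ is in the
relative interior of a face $\tau\subseteq C$ and $\delta>0$ is small, then $p'+\delta p$ is
interior to exactly one $\sigma_v$. This happens precisely when $\tau$ is a face of $\sigma_v$ and
$p$ satisfies the inequalities of all walls of $\sigma_v$ containing $\tau$. Therefore
\[
 \sum_{\tau\subseteq C}z^{\dim X-\dim\tau}=\sum_v(1+z)^{a_p(v)},
\]
and the distribution of $a_p$ does not depend on $p$.

Both $\omega$ and $-\omega$ lie in $C$. Take $p=\pm\omega+\varepsilon p_0$, with $p_0$ generic in
the relative interior of $C$ and $\varepsilon>0$ small. If $(\omega,v\alpha_u)=0$, then
$v\alpha_u=\alpha_t$ for some $t\in M$, and $p$ satisfies the inequality. Otherwise the sign of
$(p,v\alpha_u)$ is that of $\pm(v^{-1}\omega)_u$. Thus $a_p(v)=n-|N|-\neg(v)$ for the sign $+$, and
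$a_p(v)=n-|N|-\pos(v)$ for the sign $-$. This gives the required equidistribution.
\end{proof}

We now group the terms of \eqref{transfer} by double cosets. Let $d$ be the minimal element of a
double coset $W_{J_k}dW_L$ in $W_{J_{k-1}}$, and let $M=L\cap d^{-1}J_kd$. By
\cite[Section~2.1]{GP}, the elements of $X_k$ in this double coset are the products $x=dv$, where
$v\in W_L$ is minimal in $W_Mv$, and these products are reduced. Consequently
\[
 \supp(x)\setminus L=\supp(d)\setminus L .
\]
On $L$, the coordinates of $\lambda(d)$ are nonnegative and vanish exactly on $M$. Since
$\lambda(x)=v^{-1}\lambda(d)$, Lemma~\ref{deodhar} gives $\neg_L(\lambda(x))=\des(v)$ and
$L^x=d(M\cap vLv^{-1})d^{-1}$. So the double coset contributes to $P_k(L)$ the amount
\begin{equation}\label{double}
 q^{|\supp(d)\setminus L|}\sum_{M'\subseteq M}m_{M'}(y)\,P_{k+1}(dM'd^{-1}),
\end{equation}
where $m_{M'}$ is the polynomial of Lemma~\ref{recip} for the group $W_L$.

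\begin{thm}[Theorem~\ref{sym} in the introduction]
For all $k$ and $L$, the polynomial $y^{-|L|/2}P_k(L)$ is invariant under $y\mapsto1/y$.
\end{thm}

\begin{proof}
Use decreasing induction on $k$. In \eqref{double}, the factor $m_{M'}$ is symmetric with center
$(|L|-|M'|)/2$ by Lemma~\ref{recip}, and the factor $P_{k+1}(dM'd^{-1})$ is symmetric with center
$|M'|/2$.
\end{proof}

\section{Minuscule orderings and \texorpdfstring{$\gamma$}{gamma}-positivity}\label{sec:gamma}

\begin{defn}
A vector $\lambda$ is \emph{minuscule for $W_K$} if no vector of $W_K\lambda$ has positive
coordinates at two adjacent nodes of $K$. The ordering $s_1,\dots,s_n$ is \emph{minuscule} if
$\omega_{s_k}$ is minuscule for $W_{J_{k-1}}$ for every $k$.
\end{defn}

Two adjacent negative coordinates are then excluded as well, since the longest element of the
corresponding dihedral subgroup would make both positive. Also, if $\lambda$ is minuscule for
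$W_K$, then every vector of $W_K\lambda$ is minuscule for $W_L$ whenever $L\subseteq K$.

A minuscule weight of a crystallographic root system, in the usual sense, satisfies this
definition: the sum of two adjacent simple coroots is a coroot, and its pairing with a minuscule
weight cannot be $2$. Both fundamental weights of $I_2(m)$ satisfy it trivially. In $H_3$, with
$m_{23}=5$ and $\varphi=2\cos(\pi/5)$, the orbit of $\omega_1$ consists of the vectors with
coordinates
\[
 (1,0,0),\ (-1,1,0),\ (0,-1,\varphi),\ (0,\varphi,-\varphi),\ (\varphi,-\varphi,1),\ (-\varphi,0,1)
\]
and their opposites, so $\omega_1$ is minuscule. It follows by induction on the rank that a
minuscule ordering exists whenever $W$ has no factor $F_4$, $E_8$ or $H_4$. The standard orderings
of the classical types are examples.

The condition on $\omega_{s_k}$ is equivalent to all elements of $X_k$ being fully commutative. By
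Stembridge's classification of such quotients \cite[Section~6]{St1}, the groups $F_4$, $E_8$ and
$H_4$ have no minuscule ordering.

\begin{lem}\label{path}
Let $K$ be connected and let $\lambda$ be minuscule for $W_K$. The nodes of $K$ where $\lambda$ has
a nonzero coordinate lie on a path, and the signs of these coordinates alternate along it. In
particular $|\pos_K(\lambda)-\neg_K(\lambda)|\leq1$.
\end{lem}

\begin{proof}
Call two nodes with nonzero coordinates \emph{consecutive} if the path $t_0,\dots,t_r$ joining them
has zero coordinates at all its inner nodes. By \eqref{game}, applying $t_0,\dots,t_{r-2}$ in this
order carries the sign at $t_0$ to $t_{r-1}$ and does not change the coordinate at $t_r$. So
consecutive nodes have opposite signs.

Suppose that the nonzero coordinates do not lie on a path. Then there is a node $b$ such that three
branches at $b$ contain nonzero coordinates. In each of them, choose such a node as close to $b$ as
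possible. If $\lambda_b=0$, these three nodes are pairwise consecutive, which is impossible. So,
replacing $\lambda$ by $-\lambda$ if needed, $\lambda_b>0$ and the three coordinates are negative.
As above, we can carry the negative signs to three neighbors $u_1,u_2,u_3$ of $b$ without changing
$\lambda_b$.

Now apply $u_1$. The coordinate at $u_1$ becomes positive, and those at $u_2$ and $u_3$ stay
negative. The coordinate at $b$ can be neither positive nor negative. If it is zero, then $u_2$ and
$u_3$ are consecutive with equal signs, a contradiction.
\end{proof}

\begin{defn}
A \emph{double descent} of $w=x_n\cdots x_1$ is a pair $(k,C)$, where $C$ is a connected component
of $L_{k-1}$ such that $\neg_C(\lambda(x_k))>\pos_C(\lambda(x_k))$.
\end{defn}

For permutations with the standard ordering, the components of $L_{k-1}$ correspond to the maximal
factors of length at least $2$ formed by letters that are at least $k$. A double descent occurs
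when $k$ is the last letter of such a factor. This is the usual notion, with the convention
$w_0=w_{n+1}=0$.

\begin{thm}[Theorem~\ref{gamma} in the introduction]\label{gammaL}
Suppose that $\omega_{s_i}$ is minuscule for $W_{J_{i-1}}$ for all $i\geq k$. Then $P_k(L)$ is
$\gamma$-positive of degree $|L|$. More precisely, it is obtained from \eqref{transfer} by keeping
only the sequences $(x_k,\dots,x_n)$ without double descents, and replacing the weight $y^j$ of
each of them by $y^j(1+y)^{|L|-2j}$.
\end{thm}

\begin{proof}
Consider the polynomial $m_{M'}$ in \eqref{double}. It is a product over the components $C$ of $L$,
and the factor for $C$ is a sum of monomials $y^{a}$, where $a=\neg_C(\lambda(x))$. The number
$r=a+\pos_C(\lambda(x))=|C\setminus M'|$ is the same for all of them, and $|r-2a|\leq1$ by
Lemma~\ref{path}. By Lemma~\ref{recip} for $W_C$, the factor is symmetric with center $r/2$.

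If $r$ is even, all the monomials have $a=r/2$. If $r$ is odd, there are as many with $a=(r+1)/2$
as with $a=(r-1)/2$. In both cases the factor is the sum of $y^a(1+y)^{r-2a}$ over the terms with
$a\leq r-a$, which are those where $(k,C)$ is not a double descent. By \eqref{size} the numbers $r$
add up to $|L|-|L^x|$, and we conclude by decreasing induction on $k$.
\end{proof}

\section{Noncrossing partitions and the value at \texorpdfstring{$q=0$}{q=0}}\label{sec:nar}

\subsection{Decomposition of the noncrossing partition lattice}

For $w\in W$, let $\Mov(w)$ be the image of $1-w$. Its dimension $\ell_T(w)$ is the reflection
length of $w$. Write $u\leq w$ if $\ell_T(u)+\ell_T(u^{-1}w)=\ell_T(w)$. For a product $c$ of the
elements of $S$ in some order, $\NC(W,c)$ is the interval $[e,c]$, ranked by $\ell_T$. We use the
following facts, most of which are due to Brady and Watt \cite{BW} (see also
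\cite[Chapter~2]{A}).
\begin{itemize}
\item The order is invariant under conjugation and inversion, and $1-c$ is invertible.
\item The map $w\mapsto w^{-1}c$ is an order-reversing bijection of $[e,c]$, and
$V=\Mov(w)\oplus\Mov(w^{-1}c)$ for $w\leq c$.
\item For $u,w\leq c$, we have $u\leq w$ if and only if $\Mov(u)\subseteq\Mov(w)$.
\item For $u\leq w$, left multiplication by $u$ is an isomorphism from $[e,u^{-1}w]$ to $[u,w]$.
\item If $c_0$ is a product of the elements of $K\subseteq S$, then $[e,c_0]=\NC(W_K,c_0)$.
\end{itemize}

\begin{lem}\label{fiber}
Let $\lambda\in V$ have no two adjacent coordinates of the same nonzero sign. Let $c_+$, $c_0$,
$c_-$ be products of the generators at which $\lambda$ is respectively positive, zero and negative,
and let $c=c_+c_0c_-$. Then
\[
 \{w\leq c:\ w\lambda=c_+\lambda\}=[c_+,c_+c_0].
\]
Moreover, with $\lambda^+=\sum_{\lambda_s>0}\lambda_s\omega_s$ and $\lambda^-=\lambda-\lambda^+$, we
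have
\begin{equation}\label{plusminus}
 \lambda-c_+\lambda=(1-c)\lambda^+,\qquad \lambda-c^{-1}c_+\lambda=(1-c^{-1})\lambda^- .
\end{equation}
\end{lem}

\begin{proof}
The factors of $c_+$ commute, and so do those of $c_-$. If $\lambda_s>0$, then $s$ can be written
first in $c$, so $(1-c)\omega_s=\alpha_s$. Thus both sides of the first identity in
\eqref{plusminus} equal $\sum_{\lambda_s>0}\lambda_s\alpha_s$. Since $c_0$ fixes $\lambda$, we have
$c^{-1}c_+\lambda=c_-\lambda$. So the second identity is the first one for $-\lambda$ and
$c^{-1}=c_-c_0^{-1}c_+$.

The elements of the interval are the products $c_+v$ with $v\leq c_0$, and such a $v$ fixes
$\lambda$. Conversely, let $w\leq c$ satisfy $w\lambda=c_+\lambda$, and put $u=w^{-1}c$. Then
\[
 (1-w)\lambda=(1-c)\lambda^+=(1-w)u\lambda^++(1-u)\lambda^+ .
\]
Hence $(1-u)\lambda^+\in\Mov(w)\cap\Mov(u)=0$. So $u$ fixes the dominant vector $\lambda^+$, and
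therefore lies in the subgroup generated by the $s$ with $\lambda_s\leq0$. It follows that
$\Mov(u)\subseteq\Mov(c_0c_-)$. Thus $w^{-1}c\leq c_+^{-1}c$, that is, $c_+\leq w$.

Next, $u^{-1}\leq c^{-1}$ and $u^{-1}\lambda=c^{-1}c_+\lambda=c_-\lambda$. Applying what we just
proved to $-\lambda$, $c^{-1}$ and $u^{-1}$, we obtain $c_-\leq u^{-1}$, and so $c_-\leq u$. This
says that $(c_+c_0)^{-1}c\leq w^{-1}c$, that is, $w\leq c_+c_0$.
\end{proof}

We identify a product $c$ of the elements of $S$ with an orientation of the diagram, in which an
edge is directed from the generator that comes first. Conjugating by a source reverses the edges at
that source. Let $\omega$ be a minuscule fundamental weight and $\lambda\in W\omega$. By
Lemma~\ref{path}, the nonzero coordinates of $\lambda$ span a path $\Pi(\lambda)$, and each edge of
this path lies between two consecutive nodes of opposite signs. We say that $c$ is \emph{adapted}
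to $\lambda$ if every edge of $\Pi(\lambda)$ is directed from the positive node toward the negative
one. The other edges are arbitrary. In particular, every $c$ is adapted to $\omega$.

\begin{lem}\label{adapted}
The pairs $(c,\lambda)$, where $\lambda\in W\omega$ and $c$ is adapted to $\lambda$, all lie in one
orbit for the action $x\cdot(c,\lambda)=(xcx^{-1},x\lambda)$ of $W$.
\end{lem}

\begin{proof}
First fix $\lambda$. An edge outside $\Pi(\lambda)$ splits its component of the diagram into two
parts, and all coordinates vanish on at least one of them, say $T$. We have $c=c_Tc'$ or $c=c'c_T$,
where $c_T$ is the product of the generators in $T$. Conjugation by $c_T^{\pm1}$ reverses this edge
and no other, and $c_T$ fixes $\lambda$. So all pairs with a given $\lambda$ lie in one orbit.

Every vector of $W\omega$ is reached from $\omega$ by steps $\lambda\mapsto s\lambda$ with
$\lambda_s>0$. For such a step, it suffices to find a $c$ adapted to $\lambda$, having $s$ as a
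source, such that $scs$ is adapted to $s\lambda$. The edges at $s$ cause no problem: those in
$\Pi(\lambda)$ must point away from $s$, and those in $\Pi(s\lambda)$ must point toward $s$. Consider
any other edge belonging to both paths, and let $T$ be the side of it not containing $s$. The
coordinates of $\lambda$ and $s\lambda$ agree on $T$, and the prescribed direction is determined by
the sign of the nonzero coordinate in $T$ closest to the edge. So the two prescriptions agree.
\end{proof}

\begin{thm}[Theorem~\ref{nc} in the introduction]
The fibers of $w\mapsto w\omega$ on $\NC(W,c)$ are intervals $I_\lambda$, one for each
$\lambda\in W\omega$. The interval $I_\lambda$ is isomorphic to $\NC(W_{Z(\lambda)})$, and its bottom
element has rank $\pos(\lambda)$.
\end{thm}

\begin{proof}
Let $\lambda\in W\omega$. An edge outside $\Pi(\lambda)$ has at most one endpoint with a nonzero
coordinate. So some adapted orientation makes all positive nodes sources and all negative nodes
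sinks. It has the form $c_+c_0c_-$ of Lemma~\ref{fiber}. By Lemma~\ref{adapted}, there is an
$x\in W$ with $x\lambda=\omega$ and $xc_+c_0c_-x^{-1}=c$. Put $\mu(\lambda)=xc_+\lambda\in W\omega$.
By Lemma~\ref{fiber}, the fiber over $\mu(\lambda)$ is $I_\lambda=x[c_+,c_+c_0]x^{-1}$, which has the
stated properties.

It remains to see that $\mu$ is a bijection of the finite set $W\omega$. By \eqref{plusminus},
\[
 x\lambda^+=(1-c)^{-1}\big(\omega-\mu(\lambda)\big),\qquad
 x\lambda^-=(1-c^{-1})^{-1}\big(\omega-c^{-1}\mu(\lambda)\big).
\]
The vectors $\lambda^+$ and $-\lambda^-$ are dominant, and each $W$-orbit contains only one dominant
vector. So $\mu(\lambda)$ determines $\lambda^+$ and $\lambda^-$, and $\mu$ is injective.
\end{proof}

Narayana polynomials are symmetric, and $\pos(\lambda)+\neg(\lambda)+|Z(\lambda)|=n$. So we may
replace $\pos$ by $\neg$ in \eqref{narrec}.

\begin{example}
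For the $27$ weights of the minuscule representation of $E_6$, identity \eqref{narrec} at $y=1$
reads
\[
 833=2\,(182+42+42+28+20+14+14+10+10+8+5+4)+50+20+5 .
\]
\end{example}

\subsection{Elements without patterns}

We write $P^0_k(L)$ for the value of $P_k(L)$ at $q=0$. Only the elements $x\in X_k\cap W_L$
contribute to it in \eqref{transfer}.

\begin{prop}\label{narL}
If $\omega_{s_i}$ is minuscule for $W_{J_{i-1}}$ for all $i\geq k$, then $P_k^0(L)=\Nar_{W_L}(y)$.
\end{prop}

\begin{proof}
Use decreasing induction on $k$. If $s_k\notin L$, then $X_k\cap W_L=\{e\}$ and
$P^0_k(L)=P^0_{k+1}(L)$. If $s_k\in L$, then $X_k\cap W_L$ is the set of minimal coset
representatives of $W_{L\setminus\{s_k\}}$ in $W_L$, so $\lambda(x)$ runs through
$W_L\omega_{s_k}$. Since $L^x$ is isomorphic to $L\cap Z(\lambda(x))$, we get
\[
 P_k^0(L)=\sum_{\lambda\in W_L\omega_{s_k}}y^{\neg_L(\lambda)}\Nar_{W_{L\cap Z(\lambda)}}(y).
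\]
This is $\Nar_{W_L}(y)$, by \eqref{narrec} for the group $W_L$.
\end{proof}

\begin{thm}[Theorem~\ref{nar} in the introduction]
We have $P_1^0(S)=\Nar_W(y)$ if and only if the ordering is minuscule.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{narL}. For the other, we compare the coefficients of $y$. In
$\Nar_W(y)$ it is $|\Phi^+|$. Each $P_k^0(L)$ has constant term $1$, so by \eqref{transfer} the
coefficient in $P_1^0(S)$ is $\sum_kb_k$, where $b_k$ is the number of $x\in X_k$ with exactly one
descent. Let $R_k=\Phi^+_{J_{k-1}}\setminus\Phi_{J_k}$. We show that $b_k\geq|R_k|$, with strict
inequality if $\omega_{s_k}$ is not minuscule for $W_{J_{k-1}}$.

Let $\Inv(x)=\{\beta\in\Phi^+:x^{-1}\beta\in\Phi^-\}$. An element of $W_{J_{k-1}}$ lies in $X_k$
exactly when $\Inv(x)\subseteq R_k$, and equality holds for the longest element of $X_k$. Label an
element $x\in X_k$ having a single descent $u$ by the root $-x\alpha_u\in R_k$. If $x\in X_k$ and
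$\beta\in\Inv(x)$, then a shortest prefix of $x$ having $\beta$ as an inversion has a single descent
and is labeled $\beta$. So every root of $R_k$ occurs as a label.

Now suppose that $\lambda(x)$ is positive at adjacent nodes $s,t\in J_{k-1}$, and put
$\beta=x\alpha_s$, $\beta'=x\alpha_t$ and $\delta=xs\alpha_t$. All nonnegative combinations of
$\beta$ and $\beta'$ that are roots lie in $R_k$, so $xW_{\{s,t\}}\subseteq X_k$. The element $xst$
has $\delta$ as an inversion, but not $\beta'$. The element $xtst\cdots$, with $m_{st}-1$ letters
after $x$, has $\delta$ as an inversion, but not $\beta$. Each of the two has a prefix labeled
$\delta$. These prefixes differ, because $\delta$ is a positive combination of $\beta$ and $\beta'$
and so cannot be an inversion when neither of them is. Hence $b_k>|R_k|$.
\end{proof}

The statistics $\des$ and $\pat$ are additive over the irreducible factors of $W$, and Narayana
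polynomials are multiplicative. So Theorem~\ref{main} is now proved except for the three groups of
the next section.

\section{The groups \texorpdfstring{$F_4$, $E_8$ and $H_4$}{F4, E8 and H4}}\label{sec:exc}

We number the nodes of $F_4$ and $H_4$ from $1$ to $4$ along the diagram, with $m_{34}=5$ in $H_4$.
The diagram of $E_8$ is the path $1,3,4,5,6,7,8$ with node $2$ attached to node $4$. We call the
three components of $S\setminus\{4\}$ the \emph{arms}. The ordering of $S$ begins with node $1$ for
$F_4$ and $H_4$, and with node $8$ for $E_8$. It continues with a minuscule ordering of $J_1$, which
has type $B_3$, $H_3$ or $E_7$ respectively.

Let $\omega=\omega_{s_1}$ and $\Omega=W\omega$. Then $\Omega$ is the orbit of $\alpha_1$ for $F_4$
($24$ vectors), it is $\Phi$ for $E_8$ ($240$ vectors), and it is $\varphi\Phi$ for $H_4$ ($120$
vectors). Define $\BB\subseteq\Omega$ as follows.
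\begin{itemize}
\item For $F_4$, let $\BB=\{\alpha_1\}$.
\item For $E_8$, let $\BB$ be the set of the $14$ positive roots that do not involve $\alpha_4$.
\item For $H_4$, let $\BB$ consist of $-\varphi\alpha_4$ and of the $14$ vectors of $\Omega$ having
exactly two nonzero coordinates, the first of which is negative.
\end{itemize}
We put $\pat^*(w)=\pat(w)+1$ if $w^{-1}\omega\in\BB$, and $\pat^*(w)=\pat(w)$ otherwise. For
$\lambda=\lambda(x)\in\Omega$, write $L(\lambda)=S^x\subseteq J_1$. Since
$w^{-1}\omega=\lambda(x_1)$, we have
\begin{equation}\label{first}
 \EE_W(y,q)=\sum_{L\subseteq J_1}\big(g_L(y)+q\,b_L(y)\big)P_2(L),
\end{equation}
where $g_L$ and $b_L$ are the sums of $y^{\neg(\lambda)}$ over the vectors $\lambda$ with
$L(\lambda)=L$ lying in $\Omega\setminus\BB$ and in $\BB$ respectively.

Table~\ref{tab} classifies the pairs $\pm\lambda$ in $\Omega$ by the unordered pair
$\{\pos(\lambda),\neg(\lambda)\}$ and the type of $Z(\lambda)$. It is obtained by generating
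$\Omega$ from $\omega$ with the rule \eqref{game}. The last column is explained in
Section~\ref{sec:excq0}.

\begin{table}[ht]
\small
\begin{tabular}{c|c|l|l}
$W$ & signs & types of $Z(\lambda)$, with multiplicities & sum of the $\Gamma_{Z(\lambda)}$\\ \hline
$F_4$ & $1,0$ & $B_3$ & $1+6z$\\
 & $1,1$ & $B_2,\ 2A_2,\ 2A_1^2$ & $5+4z$\\
 & $2,1$ & $5A_1$ & $5$\\
 & $2,2$ & $\emptyset$ & $1$\\ \hline
$H_4$ & $1,0$ & $H_3$ & $1+12z$\\
 & $1,1$ & $4I_2(5),\ 5A_2,\ 5A_1^2$ & $14+17z$\\
 & $2,1$ & $29A_1$ & $29$\\
 & $2,2$ & $14\,\emptyset$ & $14$\\
 & $3,1$ & $2\,\emptyset$ & $2$\\ \hline
$E_8$ & $1,0$ & $E_7$ & $1+56z+245z^2+140z^3$\\
 & $1,1$ & $2E_6,\ D_6,\ 2A_6,\ 2D_5A_1,\ 2A_5A_1,$ & $15+197z+335z^2+50z^3$\\
 & & $3A_4A_2,\ 3A_3A_2A_1$ & \\
 & $2,1$ & $3D_5,\ 3A_5,\ 2D_4A_1,\ 9A_4A_1,\ 3A_3A_2,$ & $31+181z+111z^2$\\
 & & $4A_3A_1^2,\ 5A_2^2A_1,\ 2A_2A_1^3$ & \\
 & $2,2$ & $D_4,\ 6A_4,\ 13A_3A_1,\ 3A_2^2,\ 13A_2A_1^2,\ 3A_1^4$ & $39+102z+17z^2$\\
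 & $3,1$ & $2A_3A_1$ & $2+6z$\\
 & $3,2$ & $6A_3,\ 12A_2A_1,\ 6A_1^3$ & $24+30z$\\
 & $3,3$ & $4A_2,\ 4A_1^2$ & $8+4z$
\end{tabular}
\medskip
\caption{The pairs $\pm\lambda$ in the orbit $\Omega$.}\label{tab}
\end{table}

\subsection{\texorpdfstring{$\gamma$}{Gamma}-positivity}

We need a way to recognize vectors of $E_8$ with the same $L(\lambda)$.

\begin{lem}\label{hop}
In $E_8$, let $A\subseteq S$ be a union of mutually nonadjacent paths. Suppose that along each of
them, written $u_1,\dots,u_r$, the coordinates of $\lambda\in\Omega$ are $(a,0,\dots,0)$ with $a>0$.
Let $\lambda'$ be obtained by applying $u_1,\dots,u_r$ in this order, for each path. If both
$\lambda$ and $\lambda'$ are nonzero at all nodes outside $A$ that are adjacent to $A$, then
$L(\lambda)=L(\lambda')$.
\end{lem}

\begin{proof}
Let $\lambda=\lambda(x)$, and let $v$ be the product of the elements $u_1\cdots u_r$. Each
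reflection is applied at a positive coordinate, so $xv\in X_1$ and $\lambda'=\lambda(xv)$. Along each
path the coordinates of $\lambda'$ are $(0,\dots,0,-a)$, and $v\alpha_{u_i}=\alpha_{u_{i+1}}$ for
$i<r$. If $u$ is neither in $A$ nor adjacent to it, then $\lambda'_u=\lambda_u$ and
$v\alpha_u=\alpha_u$. Hence $vZ(\lambda')v^{-1}=Z(\lambda)$, and conjugating by $x$ gives the result.
\end{proof}

\begin{prop}\label{excgamma}
The polynomials $g_L$ and $b_L$ are $\gamma$-positive of degree $n-|L|$.
\end{prop}

\begin{proof}
Call $\lambda$ \emph{balanced} if $\pos(\lambda)=\neg(\lambda)$. A balanced vector contributes the
monomial $y^{(n-|L|)/2}$. For $F_4$ and $H_4$, all vectors of $\BB$ are balanced, so the claim holds
for $b_L$.

For $E_8$, let $t_1,\dots,t_r$ be an arm, listed away from node $4$. The root
$\alpha_{t_i}+\dots+\alpha_{t_j}$ is balanced unless $i=j<r$ or $i<j=r$. For each $i<r$, the two
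remaining roots $\alpha_{t_i}+\dots+\alpha_{t_r}$ and $\alpha_{t_i}$ have the same $L$, by
Lemma~\ref{hop} for the path $t_r,\dots,t_{i+1}$. Together they contribute $y(1+y)$. So the claim
holds for $b_L$ in this case too.

By Lemma~\ref{recip} with $M=J_1$, the sum $g_L+b_L$ is symmetric with center $(n-|L|)/2$, and
therefore so is $g_L$. As in the proof of Theorem~\ref{gammaL}, a symmetric sum of monomials coming
from vectors with $|\pos-\neg|\leq1$ is $\gamma$-positive. By Table~\ref{tab}, only the four vectors
with signs $3,1$ in each of $H_4$ and $E_8$ violate this inequality.

In $H_4$ they belong to $g_\emptyset=2y+28y^2+2y^3=2y(1+y)^2+24y^2$. In $E_8$ they are
$\pm\alpha_4$ and $\pm\sum_s\alpha_s$. Lemma~\ref{hop}, applied to the node $4$ alone, to a single
arm, and to the three arms at once, shows that these four roots have the same $L$ as the six
balanced roots $\pm(\alpha_4+\sum_{t\in T}\alpha_t)$, where $T$ is an arm. None of these ten roots
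is in $\BB$, and they contribute $2y(1+y)^2+2y^2$ to $g_L$. What is left of $g_L$ is symmetric and
comes from vectors with $|\pos-\neg|\leq1$.
\end{proof}

By Theorem~\ref{gammaL}, each $P_2(L)$ is $\gamma$-positive of degree $|L|$. So \eqref{first} and
Proposition~\ref{excgamma} prove part (2) of Theorem~\ref{main}.

\subsection{The value at \texorpdfstring{$q=0$}{q=0}}\label{sec:excq0}

By \eqref{first} and Proposition~\ref{narL},
\begin{equation}\label{excsum}
 \EE_W(y,0)=\sum_{\lambda\in\Omega\setminus\BB}y^{\neg(\lambda)}\Nar_{W_{Z(\lambda)}}(y).
\end{equation}
Put $z=y/(1+y)^2$ and write $\Nar_{W_K}(y)=(1+y)^{|K|}\,\Gamma_K(z)$. The known Narayana numbers
\cite{A} give the following values.
{\small
\[
\begin{array}{l|l@{\qquad}l|l@{\qquad}l|l}
A_1&1 & B_2&1+2z & D_6&1+24z+54z^2+8z^3\\
A_2&1+z & B_3&1+6z & E_6&1+30z+69z^2+13z^3\\
A_3&1+3z & I_2(5)&1+3z & E_7&1+56z+245z^2+140z^3\\
A_4&1+6z+2z^2 & H_3&1+12z & E_8&1+112z+840z^2+1024z^3+120z^4\\
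A_5&1+10z+10z^2 & D_4&1+8z+2z^2 & F_4&1+20z+9z^2\\
A_6&1+15z+30z^2+5z^3 & D_5&1+15z+15z^2 & H_4&1+56z+40z^2
\end{array}
\]}%
The last column of Table~\ref{tab} is computed from them.

We divide \eqref{excsum} by $(1+y)^n$, and first sum over all of $\Omega$. A pair $\pm\lambda$ with
signs $a,b$ contributes $\Gamma_{Z(\lambda)}$ times $(y^a+y^b)/(1+y)^{a+b}$. For the signs
$(1,0)$, $(1,1)$, $(2,1)$, $(2,2)$, $(3,1)$, $(3,2)$, $(3,3)$ this factor is respectively
\[
 1,\quad 2z,\quad z,\quad 2z^2,\quad z-2z^2,\quad z^2,\quad 2z^3 .
\]
Next we sum over $\BB$. For $F_4$ this gives $z\Gamma_{A_2}$, and for $H_4$ it gives
$z(14+17z)+z\Gamma_{A_2}$. For $E_8$, grouping the roots as in the proof of
Proposition~\ref{excgamma}, it gives
\[
 z\big(\Gamma_{E_6}+\Gamma_{A_6}+\Gamma_{A_4A_2}+\Gamma_{D_5}+2\Gamma_{A_4A_1}+\Gamma_{A_2^2A_1}\big)
 +z^2\big(\Gamma_{A_4}+2\Gamma_{A_2A_1^2}\big).
\]
The results are:
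\[
\begin{array}{c|l|l}
W&\text{sum over }\Omega&\text{sum over }\BB\\ \hline
F_4&1+21z+10z^2&z+z^2\\
H_4&1+71z+58z^2&15z+18z^2\\
E_8&1+119z+924z^2+1159z^3+142z^4&7z+84z^2+135z^3+22z^4
\end{array}
\]
In each row the difference is $\Gamma_W$. Hence $\EE_W(y,0)=\Nar_W(y)$, and the proof of
Theorem~\ref{main} is complete.

\section{Open problems}\label{sec:open}

Several questions remain.\\

\noindent{\bf Problem 1.} The sets $\BB$ of Section~\ref{sec:exc} were chosen group by group. Is
there a single rule that produces a suitable correction for any ordering, and that vanishes for the
minuscule ones?\\

\noindent{\bf Problem 2.} In types $A$ and $B$ the same numbers count elements by excedances and
crossings, and the elements without crossings are the noncrossing partitions themselves
\cite{C,CJK}. Theorem~\ref{nc} suggests that such a pair of statistics may exist in other types. It
would be good to have one that is compatible with the Kreweras complement.\\

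\noindent{\bf Problem 3.} The polynomial depends on the minuscule ordering. For $B_3$, the
coefficient $\gamma_1$ is $6+9q+4q^2+q^3$ for the standard ordering and $6+10q+4q^2$ for its reverse.
Which orderings give the same polynomial, and which give $(1+y)^n$ at $q=-1$?\\

\noindent{\bf Problem 4.} Do the type $D$ numbers of Proposition~\ref{classical} count a family of
tableaux, or appear in the stationary distribution of an exclusion process, as the numbers of types
$A$ and $B$ do?

\end{document}
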